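\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\G}{{\Gamma}}

\begin{document}

\title[Gaussian half-spaces and property (T)]
{Gaussian half-spaces and a direct proof of the Robertson--Steger
characterization of property (T)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The characterization of property (T) for countable groups by actions on
infinite measure spaces is derived directly from the definition by
almost invariant vectors. Both implications rest on the rotation
invariance of Gaussian measure on $\RR^N$. The Delorme--Guichardet
theorem is not assumed.
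\end{abstract}

\maketitle

\section*{Introduction}

A unitary representation of a countable group $\G$ has {\it almost
invariant vectors} if it contains unit vectors $v_n$ with
$\|gv_n-v_n\|\to0$ for each $g\in\G$. The group has Kazhdan's property
(T) \cite{k} if every such representation has a nonzero invariant
vector. For background, including the equivalent definition by means of
the unitary dual, see \cite[Chapter~1]{bhv}.

The Delorme--Guichardet theorem \cite{del}, \cite{gui} says that $\G$
has property (T) exactly when all its negative definite functions are
bounded. Starting from it, G.~Robertson and T.~Steger
\cite[Theorem~2.1]{rs} obtained the result below, which was later
extended to second countable locally compact groups by I.~Chatterji,
C.~Dru\c{t}u and F.~Haglund \cite{cdh}. The measures in it need not be
finite or $\sigma$-finite.

\medskip

{\sl Property (T) for a countable group $\G$ is equivalent to the
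following assertion. Whenever $\G$ acts on a measure space
$(\Omega,{\mathcal B},\mu)$ preserving $\mu$, and $S\in{\mathcal B}$,
the function
$$g\longmapsto\mu(S\triangle gS)$$
is bounded on $\G$ provided that all its values are finite.}

\medskip

Our purpose is to give a short, self-contained proof. The main task is
to produce a set $S$ when $\G$ does not have property (T). The earlier
proofs first turn almost invariant vectors into an unbounded negative
definite function, and must then realize its square root by an infinite
invariant measure. The second step disappears if we turn each almost
invariant vector into a half-space at the outset. The required measure
space is then just a sequence of weighted copies of one probability
space.

\begin{remark}
The whole construction is visible for $\G=\ZZ$. Take disjoint circles
$C_1,C_2,\dots$, spread mass $2^n$ uniformly over $C_n$, and let
$k\in\ZZ$ rotate $C_n$ through the angle $4^{-n}k$. Let $S$ consist of
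one semicircle from each $C_n$. Then $k$ moves $S$ by a set of measure
at most $\sum_n 2^n4^{-n}|k|/\pi<\infty$, while for $k=4^n$ the circle
$C_n$ alone contributes $2^n/\pi$.
\end{remark}

For a general group the circle is replaced by the following space.

\begin{definition}\label{gauss}
Let $V$ be a real inner product space which is the algebraic span of
countably many vectors. The Gram--Schmidt process gives a finite or
infinite orthonormal sequence $(a_j)$ such that every vector of $V$ is
a {\it finite} linear combination of the $a_j$. The coordinates
$\omega(a_j)$ identify the space $V^*$ of all linear maps
$\omega:V\to\RR$ with a product of copies of $\RR$. The {\it Gaussian
measure} $\gamma$ on $V^*$ is the product of the standard normal
distributions on these copies. For a unit vector $v\in V$, define the
{\it half-space}
$$H_v=\{\omega\in V^*:\omega(v)>0\}.$$
\end{definition}

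\section{Gaussian half-spaces}

We need three classical facts about $\gamma$, the second of which goes
back to W.~F.~Sheppard \cite{sh}. Since $V$ is not completed, each
function $\omega\mapsto\omega(v)$ is a finite linear combination of
coordinates, and so is measurable and defined everywhere. Write
$\angle(u,v)=\arccos\langle u,v\rangle\in[0,\pi]$ for the angle between
unit vectors.

\begin{proposition}\label{facts}
Let $V$ and $\gamma$ be as in Definition~\ref{gauss}. Then

\noindent{\rm(i)} for each linear isometry $T:V\to V$, the map
$\omega\mapsto\omega\circ T$ preserves $\gamma$;

\noindent{\rm(ii)} $\gamma(H_u\triangle H_v)=\angle(u,v)/\pi$ for all
unit vectors $u,v\in V$;

\noindent{\rm(iii)}
$\int\exp(i\omega(v))\,d\gamma(\omega)=\exp(-\|v\|^2/2)$ for all
$v\in V$.
\end{proposition}

{\sc Proof:}
If $u_1,\dots,u_k\in V$ are orthonormal, then
$\omega(u_1),\dots,\omega(u_k)$ are independent standard normal
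variables. Indeed, the $u_j$ lie in the span of $a_1,\dots,a_N$ for
some $N$, and extend to an orthonormal basis $u_1,\dots,u_N$ of that
span. Thus $(\omega(u_j))_{j\le N}$ is the image of
$(\omega(a_j))_{j\le N}$ under an orthogonal matrix, and orthogonal
matrices preserve the measure $(2\pi)^{-N/2}\exp(-|t|^2/2)\,dt$ on
$\RR^N$.

Applied to the vectors $Ta_j$, this proves (i). It also shows that
$\omega(v)$ is normal with mean $0$ and variance $\|v\|^2$, which gives
(iii).

Assertion (ii) is clear if $v=\pm u$. Otherwise write
$v=(\cos\theta)u+(\sin\theta)u'$, where $\theta=\angle(u,v)$ and $u,u'$
are orthonormal. The point $(\omega(u),\omega(u'))\in\RR^2$ has
uniformly distributed direction. We have $\omega\in H_u\triangle H_v$
precisely when this point has positive inner product with exactly one
of $(1,0)$ and $(\cos\theta,\sin\theta)$. Such points fill two opposite
sectors of angle $\theta$, so the probability is $2\theta/(2\pi)$.
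\qed

\section{property (T)}

The devices used below all have a history. Gaussian half-spaces were
attached to almost invariant vectors by A.~Connes and B.~Weiss
\cite{cw}, in their work on strong ergodicity. Summation with growing
weights is the usual way of making unbounded negative definite
functions \cite{aw}. Both devices occur, separately and for a different
characterization, in \cite[Section~3]{j}. The implication (a)
$\Rightarrow$ (b) follows the standard argument for Delorme's theorem
\cite[Section~2.12]{bhv}, applied to the vectors $\chi_{xS}-\chi_S$ of
\cite[Proposition~1.1]{rs}. It is made explicit by means of
exponentials, as in the work of I.~J.~Schoenberg \cite{sc}. No result
from these sources is assumed.

\begin{theorem}[Robertson--Steger]\label{main}
For a countable group $\G$ the following are equivalent.

\noindent{\rm(a)} $\G$ has property (T).

\noindent{\rm(b)} If $\G$ acts on a measure space
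$(\Omega,{\mathcal B},\mu)$ preserving $\mu$, and $S\in{\mathcal B}$
satisfies $\mu(S\triangle gS)<\infty$ for each $g\in\G$, then
$\sup_{g\in\G}\mu(S\triangle gS)<\infty$.
\end{theorem}

{\sc Proof:}
(a) $\Rightarrow$ (b). Given such an action and such a set,
$d(x,y)=\mu(xS\triangle yS)$ is a finite, left invariant pseudometric
on $\G$. The functions $b_x=\chi_{xS}-\chi_S$ lie in $L^2(\Omega,\mu)$
and satisfy $\|b_x-b_y\|^2=d(x,y)$. Let $V$ be their real span. For
$n\ge1$ and $x\in\G$, define a unit vector in $L^2(V^*,\gamma)$ by
$f_{n,x}(\omega)=\exp(i\omega(b_x)/n)$. By
Proposition~\ref{facts}(iii),
\begin{equation}\label{inner}
\langle f_{n,x},f_{n,y}\rangle=\exp\Bigl(-\frac{d(x,y)}{2n^2}\Bigr).
\end{equation}
These inner products are left invariant, so the rule
$gf_{n,x}=f_{n,gx}$ defines a unitary representation of $\G$ on the
closed complex span ${\mathcal K}_n$ of $\{f_{n,x}:x\in\G\}$. By
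\eqref{inner}, the vectors $f_{n,e}$ are almost invariant in
$\bigoplus_n{\mathcal K}_n$. Hence, by (a), some ${\mathcal K}_n$
contains an invariant vector $w\ne0$. Fix this $n$. The number
$c=\langle f_{n,x},w\rangle$ does not depend on $x$, and $c\ne0$
because the $f_{n,x}$ span a dense subspace of ${\mathcal K}_n$.

Suppose that $d(x_k,e)\to\infty$ for some sequence $(x_k)$. Then
$d(x_k,y)\to\infty$ for every $y$, so by \eqref{inner} the unit vectors
$f_{n,x_k}$ tend weakly to $0$ in ${\mathcal K}_n$. This forces $c=0$,
a contradiction. Thus $\mu(S\triangle gS)=d(g,e)$ is bounded.

\medskip

(b) $\Rightarrow$ (a). Suppose that (a) fails, so that some unitary
representation ${\mathcal H}$ of $\G$ has almost invariant vectors but
no nonzero invariant vector. Regard ${\mathcal H}$ as a real Hilbert
space, by taking the real part of the inner product. List the elements
of $\G$ as $g_1,g_2,\dots$ and choose unit vectors $v_n$ with
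$$\angle(v_n,g_kv_n)\le4^{-n}\qquad(k\le n).$$
Let $V$ be the real span of $\{gv_n:g\in\G,\ n\ge1\}$. The action
$g\omega=\omega\circ g^{-1}$ of $\G$ on $V^*$ preserves $\gamma$, by
Proposition~\ref{facts}(i), and satisfies $gH_v=H_{gv}$. Put
$$(\Omega,\mu)=\bigsqcup_{n\ge1}(V^*,2^n\gamma),\qquad
S=\bigsqcup_{n\ge1}H_{v_n},$$
with $\G$ acting on each copy of $V^*$. By Proposition~\ref{facts}(ii),
\begin{equation}\label{sum}
\mu(S\triangle gS)=\frac1\pi\sum_{n\ge1}2^n\angle(v_n,gv_n).
\end{equation}
For $g=g_k$ the terms with $n\ge k$ are at most $2^{-n}$, so the sum is
finite.

On the other hand, for each $n$ there is a $g$ with
$\angle(v_n,gv_n)>\pi/3$. Otherwise $\langle u,v_n\rangle\ge1/2$ for
every $u$ in the closed convex hull of $\G v_n$ in ${\mathcal H}$, and
the unique element of least norm in that hull would be a nonzero
invariant vector. Therefore \eqref{sum} gives
$\sup_g\mu(S\triangle gS)\ge2^n/3$ for every $n$, and (b) fails.
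\qed

\medskip

\noindent{\bf Remarks}. (i) The first half of the proof allows any
measure space, and the second half produces a Borel action on a
$\sigma$-finite standard Borel space. The theorem therefore remains
true if (b) is restricted to actions of the latter kind.

(ii) In addition to the Delorme--Guichardet theorem, the proof in
\cite{rs} uses the invariant measure on affine half-spaces of $\RR^N$,
its consistency as $N$ varies, a weak limit of measures on a subset of
$\{0,1\}^\G$, and a regularity argument to show that the limit is
invariant. The proof in \cite{cdh} also starts from the
Delorme--Guichardet theorem, and passes through median spaces and
measured walls. These methods yield information about arbitrary
negative definite kernels which ours does not, but which
Theorem~\ref{main} does not require.

(iii) The shortest alternative that we can assemble from the later
literature runs as follows. If (a) fails, the Delorme--Guichardet
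theorem supplies an unbounded cocycle with values in a Hilbert space.
The Gaussian functor converts it into a real cocycle, unbounded in
$L^1$, over an action on a probability space $X$ \cite[Section~3]{ms}.
One then forms the skew product action on $X\times\RR$, as in
\cite{mv}, and takes $S=X\times(0,\infty)$. Of these ingredients we
keep only the Gaussian measure. The choice of the $v_n$, the weights
and the convex hull argument are already present in the direct
construction of the unbounded cocycle. Applied to half-spaces, the same
three steps finish the proof.

(iv) One could instead take weighted copies of the asymptotically
invariant sets provided by the Connes--Weiss theorem. The substantial
part of that theorem is ergodicity, for which one arranges a weakly
mixing representation and decomposes $L^2(\gamma)$ into symmetric
tensor powers. Here it suffices that each $H_{v_n}$ be moved a definite
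amount by some element of $\G$, and convexity ensures this.

\medskip

\noindent{\bf Questions}. The construction has two limitations.

(i) Countability of $\G$ is what keeps the dimension of $V$ countable.
Does the locally compact theorem of \cite{cdh} have an equally
elementary proof?

(ii) Each copy of $V^*$ in $\Omega$ is invariant, so our action is not
ergodic. Can a simple modification make it ergodic, as asked for in
\cite[Question~(iii)]{rs}?

\end{document}
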